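\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\rin}{\rho_{\rm in}}
\newcommand{\Y}{\mathsf Y}
\newcommand{\Sg}{\mathsf S}
\newcommand{\step}[2]{\par\medskip\noindent{\bf \# Step #1:} \underline{#2}.\ }

\title[Diffusion limit for all integrable data]{Nonlinear kinetic Fokker--Planck equations:\\ the diffusion limit for all integrable data, and its rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

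\begin{document}

\begin{abstract}
We prove the diffusion limit of the kinetic Fokker--Planck equation with velocity diffusion $\Delta_vf^m$ for every non-negative integrable initial datum, in $L^1$ and uniformly in time. The result holds for $m>(d-2)_+/d$ on the torus and for $m>(d-1)/d$ in the whole space. It covers equilibria of infinite variance, for which the limit is a logarithmic or very fast diffusion and not a fractional one. We find the exact order of the error for smooth positive periodic densities, and an explicit rate for bounded data with vacuum.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{A kinetic equation with nonlinear diffusion in velocity}

A diffusion limit describes a system of particles once collisions have brought the velocities close to equilibrium, so that only the density still evolves. We study this limit for
\begin{equation}\label{eq:main}
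\eps^2\pa_tf_\eps+\eps\,v\cdot\na_xf_\eps=\Delta_vf_\eps^m+\na_v\cdot(vf_\eps),\qquad f_\eps(0)=\fin\ge0,
\end{equation}
where $x\in\Omega=\T^d$ or $\R^d$, $v\in\R^d$, $d\ge1$ and $m\neq1$.

Nonlinear diffusions have been obtained from several other kinetic models. For Carleman-type systems this goes back to Kurtz \cite{Kurtz} and Lions and Toscani \cite{LT}; very fast diffusions appear in \cite{ST}, and barriers built from an asymptotic expansion are used by Choi and Lee \cite{CL}. Relaxation operators are treated in \cite{DMOS,EMY}. For linear collision operators, equilibria of infinite variance typically lead to fractional diffusion \cite{MMM,LP,BM}.

The theory of \eqref{eq:main} is recent. Without friction, Brigati, Carlier and Dolbeault \cite{BCD} found a fundamental solution, and Hao, Wu and Zhang \cite{HWZ} proved well-posedness in the fast diffusion case. Carrillo, Koo and Song \cite{CKS} obtained conditional convergence to equilibrium on the torus for $m\ge1$.

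The closest work, and to our knowledge the only one that proves the diffusion limit of \eqref{eq:main}, is due to Bouin, Dolbeault and Mellet \cite{BDM}. Their Theorems 1.4 and 1.5 give convergence in $L^1((0,T)\times\Omega\times\R^d)$, without a rate. The data must have finite entropy, lie below an equilibrium and, on $\R^d$, have a moment in $x$. The exponent must satisfy $m>\frac d{d+2}$ on $\T^d$ and $m>\frac d{d+1}$ on $\R^d$. Their relative entropy method (Proposition 1.8 and Theorem 1.9) is quantitative on bounded time intervals, for $m>\frac d{d+2}$ and well-prepared periodic data with a smooth limit. They leave open the range $\frac{d-2}d<m\le\frac d{d+2}$, where they suggest that a fractional regime may appear.

Here we remove every assumption on the data other than integrability, settle the open range, and make the convergence uniform on $[0,\infty)$. We also identify its optimal rate for smooth positive periodic densities.

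\subsection{Local equilibria and critical exponents}

Throughout the paper we assume that
\begin{equation}\label{H}\tag{H}
m\neq1,\qquad m>\frac{(d-2)_+}d\ \text{ if }\Omega=\T^d,\qquad m>\frac{d-1}d\ \text{ if }\Omega=\R^d .
\end{equation}
This is the range of the existence theory of \cite{BDM}. Define the increasing function
\[
\Gamma(\sigma)=\Big(\frac{m-1}m\,\sigma\Big)_+^{\frac1{m-1}},\qquad\text{for }\sigma\in\R\text{ if }m>1,\text{ and for }\sigma<0\text{ if }m<1 .
\]
The equilibrium of mass $\rho>0$ is
\begin{equation}\label{eq:G}
G[\rho](v)=\Gamma\Big(p(\rho)-\frac{|v|^2}2\Big),\qquad p(\rho)=\frac{c_\star}{k-1}\,\rho^{k-1},\qquad\frac1{k-1}=\frac1{m-1}+\frac d2,
\end{equation}
where $c_\star=c_\star(d,m)>0$ is fixed by $\int G[1]\dd v=1$. We set $G[0]=0$. Since $G[\rho]$ is non-decreasing in $\rho$,
\begin{equation}\label{eq:iso}
\int_{\R^d}\big|G[\rho_1]-G[\rho_2]\big|\dd v=|\rho_1-\rho_2| .
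\end{equation}
We also define
\[
\alpha=\frac2{1-m}-d>0\ \text{ if }m<1,\qquad\alpha=\infty\ \text{ if }m>1,\qquad\gamma=\min\{1,\alpha\}.
\]
For $m<1$, $G[\rho]$ decays like $|v|^{-d-\alpha}$. Its variance is infinite when $m\le\frac d{d+2}$, which is equivalent to $\alpha\le2$ and to $k\le0$. The condition $m>\frac{d-1}d$ is equivalent to $k>\frac{d-2}d$.

We write $\|\cdot\|_1$ for the $L^1$ norm in $x$ or in $(x,v)$, and $\langle v\rangle=(1+|v|^2)^{1/2}$. We fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$, and set $\chi_R=\chi(\cdot/R)$.

\subsection{Existence of entropy solutions}

In the fast time $s=t/\eps^2$, and with a source $r\in L^1_{\rm loc}$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:fast}
\Y f=\Delta_vf^m+d\,f+r,\qquad\Y:=\pa_s+\eps\,v\cdot\na_x-v\cdot\na_v .
\end{equation}
We call $f\ge0$ an \emph{entropy solution} on $[0,S]$ if $f$ is bounded, $f\in C([0,S];L^1_{\rm loc})$, $\na_vf^m\in L^2_{\rm loc}$, and
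\begin{equation}\label{eq:ent}
\Y B(f)\le\na_v\cdot\big(\beta(f^m)\na_vf^m\big)-\beta'(f^m)\,|\na_vf^m|^2+(d\,f+r)\,\beta(f^m)
\end{equation}
in the sense of distributions, whenever $\beta\in C^1(\R)$ is non-decreasing and $B'(\xi)=\beta(\xi^m)$. The choices $\beta=\pm1$ give \eqref{eq:fast}.

\begin{proposition}[Well-posedness]\label{prop:wp}
Let $\eps\in[0,1]$ and $r=0$. For $0\le\fin\in L^1\cap L^\infty$, equation \eqref{eq:fast} has a unique entropy solution in $C([0,\infty);L^1)$ with initial datum $\fin$. The solution maps extend to a semigroup $\Sg^\eps_s$ of contractions of $L^1_+(\Omega\times\R^d)$ which preserve order and mass. For $\fin\in L^1_+$ and $\rin=\int\fin\dd v$:
\begin{enumerate}
\item[(i)] $\Sg^\eps_s\fin\to\Sg^0_s\fin$ in $L^1$ as $\eps\to0$, locally uniformly in $s\ge0$;
\item[(ii)] $\int\Sg^0_s\fin\dd v=\rin$, $\Sg^0_sG[\rin]=G[\rin]$, and $\Sg^0_s\fin\to G[\rin]$ in $L^1$ as $s\to\infty$.
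\end{enumerate}
\end{proposition}

By the solution of \eqref{eq:main} we mean $f_\eps(t)=\Sg^\eps_{t/\eps^2}\fin$, and we set $\rho_\eps=\int f_\eps\dd v$. For the data of \cite{BDM}, this is the solution constructed there (Remark \ref{rem:BDM}). Proposition \ref{prop:wp} is only a tool, and related contraction results can be found in \cite{BCD,HWZ}.

\subsection{Diffusion limits}

\subsubsection{Formal asymptotics}
The formal limit of the flux is $-\frac1d\na_x\int|v|^2G[\rho]\dd v$, and the integral diverges when $\alpha\le2$. However, the leading term in the tail of $G[\rho]$ does not depend on $\rho$. Hence $\pa_\rho G[\rho]$ decays like $|v|^{-d-\alpha-2}$, a cancellation familiar from \cite{BBDGV,BCD}. An integration by parts gives, for every $\alpha>0$,
\[
\frac1d\int_{\R^d}|v|^2\,\pa_\rho G[\rho]\dd v=\rho\,p'(\rho)=c_\star\,\rho^{k-1}.
\]
This suggests the local equation
\begin{equation}\label{eq:lim}
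\pa_t\rho=\na\cdot\big(\rho\,\na p(\rho)\big)=\Delta\nu(\rho),\qquad
\nu(\rho)=\begin{cases}c_\star\,\rho^k/k&\text{if }k\neq0,\\ c_\star\log\rho&\text{if }k=0.\end{cases}
\end{equation}
For $k>0$ it is the limit found in \cite{BDM}. By the solution of \eqref{eq:lim} with datum $\rin\in L^1_+(\Omega)$ we mean the one obtained as a limit of smooth positive solutions, as recalled in Appendix \ref{app}. It is the usual solution when $k>0$.

\subsubsection{Diffusion limit via the contraction method}

\begin{theorem}[Diffusion limit for integrable data]\label{thm:main}
Assume \eqref{H} and let $0\le\fin\in L^1(\Omega\times\R^d)$. Let $\rho$ be the solution of \eqref{eq:lim} with datum $\rin=\int\fin\dd v$. Then
\begin{equation}\label{eq:conv}
\lim_{\eps\to0}\ \sup_{t\ge0}\ \Big\|f_\eps(t)-G[\rho(t)]-\Big(\Sg^0_{t/\eps^2}\fin-G[\rin]\Big)\Big\|_1=0 .
\end{equation}
In particular, for every $\tau>0$,
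\[
\lim_{\eps\to0}\ \sup_{t\ge0}\|\rho_\eps(t)-\rho(t)\|_1=0,\qquad\lim_{\eps\to0}\ \sup_{t\ge\tau}\|f_\eps(t)-G[\rho(t)]\|_1=0 .
\]
\end{theorem}

The term in parentheses in \eqref{eq:conv} is the initial layer. Theorem \ref{thm:main} shows that no fractional regime occurs. The limit is the logarithmic diffusion equation when $m=\frac d{d+2}$, and a very fast diffusion equation below this value.

The thresholds in \eqref{H} are natural. For $m\le\frac{d-2}d$ there is no integrable equilibrium. For $\Omega=\R^d$ and $m<\frac{d-1}d$, equation \eqref{eq:lim} does not conserve mass \cite{V06}. We do not treat the whole space when $m\le\frac{d-1}d$.

\subsubsection{Rates of convergence}
The tail exponent $\alpha$ does not affect the scaling of the limit, but it governs the error.

\begin{theorem}[Optimal rate]\label{thm:rate}
Let $\Omega=\T^d$, assume \eqref{H}, and let $\fin=G[\rin]$ with $\rin$ smooth, positive and not constant. For every $T>0$ there are $c,C>0$ such that, for $\eps$ small enough,
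\begin{equation}\label{eq:rate}
c\,\eps^\gamma\le\sup_{0\le t\le T}\|f_\eps(t)-G[\rho(t)]\|_1\le\sup_{t\ge0}\|f_\eps(t)-G[\rho(t)]\|_1\le C\,\eps^\gamma .
\end{equation}
If $m<1$, we also have $\sup_{0\le t\le T}\|\rho_\eps(t)-\rho(t)\|_1\ge c\,\eps^\alpha$.
\end{theorem}

The error is thus of order $\eps$ when $m\ge\frac{d-1}{d+1}$, and of the anomalous order $\eps^{\frac2{1-m}-d}$ otherwise. Our last result requires no regularity, and allows vacuum and ill-prepared data.

\begin{theorem}[Rate for rough data]\label{thm:rough}
Assume \eqref{H}, $m\ge\frac{d-1}d$ and $m>\frac12$, and set $q=\max\{2,k+1\}$. Let $\eps\in(0,1]$ and let $f_\eps$ be any distributional solution of \eqref{eq:main} on $[0,T]$ such that
\begin{equation}\label{eq:apriori}
0\le f_\eps\le G[b],\qquad\sup_{t\le T}\iint\langle v\rangle^2f_\eps\dd x\dd v+\frac1{\eps^2}\int_0^T\!\!\iint\frac{|\na_vf_\eps^m+vf_\eps|^2}{f_\eps}\dd x\dd v\dd t\le K .
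\end{equation}
Then $\|\rho_\eps-\rho\|_{L^q((0,T)\times\Omega)}\le C\,\eps^{1/(q-1)}$, where $C=C(d,m,b,K,T)$.
\end{theorem}

The bounds \eqref{eq:apriori} are the a priori estimates of \cite[Propositions 3.1 and 3.10]{BDM}, which hold uniformly in $\eps$ under the hypotheses of the compactness theorems of that paper. The rate is $\eps$ for $m<1$ and $\eps^{1/k}$ for $m>1$. We do not claim that the latter is optimal.

Section \ref{sec:wp} proves Proposition \ref{prop:wp}. Section \ref{sec:conv} proves the upper bound in \eqref{eq:rate} and Theorem \ref{thm:main}. Section \ref{sec:lower} contains the lower bounds, and Section \ref{sec:rough} the proof of Theorem \ref{thm:rough}.

\section{Existence and uniqueness of entropy solutions}\label{sec:wp}

\subsection{A comparison principle}
We use the doubling of variables of Kruzhkov \cite{Kr} and Carrillo \cite{Ca}, followed by a cutoff argument in the spirit of Herrero and Pierre \cite{HP}.

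\begin{lemma}\label{lem:comp}
Let $f$ and $g$ be entropy solutions on $[0,S]$ with sources $r_f$ and $r_g$, and assume that $f\in L^\infty(0,S;L^1)$. Then, for $s\le S$,
\begin{equation}\label{eq:comp}
\|(f-g)_+(s)\|_1\le\|(f-g)_+(0)\|_1+\int_0^s\|(r_f-r_g)_+\|_1\dd s' .
\end{equation}
If $r_f=0$, the mass of $f$ is constant.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:comp}}]
Let $f$ depend on $z=(s,x,v)$ and $g$ on $z'=(s',x',v')$, and set $U=f^m(z)-g^m(z')$. Let $\beta_\delta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$. Let $\hat\beta_\delta$ be its primitive vanishing at $0$. Apply \eqref{eq:ent} to $f$ with $\beta_\delta(\cdot-g^m(z'))$ and to $g$ with $-\beta_\delta(f^m(z)-\cdot)$, and add the results:
\begin{multline*}
\Y\!\int_g^f\!\beta_\delta(\xi^m-g^m)\dd\xi+\Y'\!\int_g^f\!\beta_\delta(f^m-\xi^m)\dd\xi\\
\le(\Delta_v+\Delta_{v'})\hat\beta_\delta(U)-\beta_\delta'(U)\big(|\na_vU|^2+|\na_{v'}U|^2\big)+\beta_\delta(U)\big(d(f-g)+r_f-r_g\big).
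\end{multline*}
The second term on the right is at most $2\beta_\delta'(U)\na_vU\cdot\na_{v'}U=2\na_v\cdot\na_{v'}\hat\beta_\delta(U)$. Letting $\delta\to0$, we get
\[
(\Y+\Y')(f-g)_+\le(\na_v+\na_{v'})\cdot(\na_v+\na_{v'})\,U_++d\,(f-g)_++(r_f-r_g)_+ .
\]
Test this against $\varphi(z)\,\omega_\ell(z-z')$, where $\varphi\ge0$ and $\omega_\ell$ is a mollifier at scale $\ell$. The operator $\na_v+\na_{v'}$ annihilates $\omega_\ell(z-z')$. The kernel
\[
(\Y+\Y')\,\omega_\ell(z-z')=(v-v')\cdot(\eps\na_x-\na_v)\,\omega_\ell
\]
is bounded in $L^1$, is supported at scale $\ell$, and has integral $d$. The adjoint of $\Y+\Y'$ is $2d-\Y-\Y'$, and that of $\Y$ is $d-\Y$. Since translations are continuous in $L^1_{\rm loc}$, the limit $\ell\to0$ shows that $u=(f-g)_+$, now with $z'=z$, satisfies
\[
\Y u\le\Delta_v(f^m-g^m)_++d\,u+(r_f-r_g)_+ .
\]

Take $\varphi_R=\chi_R(v)$ and $N=d$ on the torus, and $\varphi_R=\chi_R(x)\chi_R(v)$ and $N=2d$ in the whole space. Then
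\[
\frac{\rm d}{{\rm d}s}\iint u\,\varphi_R\le\iint u\,v\cdot(\eps\na_x-\na_v)\varphi_R+\iint(f^m-g^m)_+|\Delta_v\varphi_R|+\|(r_f-r_g)_+\|_1 .
\]
The function $v\cdot(\eps\na_x-\na_v)\varphi_R$ is uniformly bounded and tends to $0$ pointwise as $R\to\infty$. As $u\le f$, the first term vanishes in the limit. If $m>1$, the second term is $O(R^{-2})$, because $(f^m-g^m)_+\le Cu$. If $m<1$, then $(f^m-g^m)_+\le u^m$, and H\"older's inequality bounds this term by $CR^{N(1-m)-2}\|f\|_1^m$, which tends to $0$ by \eqref{H}. This proves \eqref{eq:comp}. The same cutoffs in \eqref{eq:fast} give the conservation of mass.
\end{proof}

\subsection{Existence and the initial layer}

\begin{proof}[{\bf Proof of Proposition \ref{prop:wp}}]
Uniqueness, contraction and the preservation of order and mass follow from Lemma \ref{lem:comp}.

\step1{Existence}
Let $0\le\fin\in C_c^\infty$. Choose smooth functions $\phi_n$, with $\phi_n(0)=0$ and $0<c_n\le\phi_n'\le C_n$, that converge to $\xi^m$ locally uniformly on $[0,\infty)$. Consider
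\begin{equation}\label{eq:visc}
\Y f_n=\Delta_v\phi_n(f_n)+\tfrac1n\Delta_xf_n+d\,f_n,\qquad f_n(0)=\fin .
\end{equation}
In the variables $(x-\eps(e^s-1)v,\,e^sv)$ this is a uniformly parabolic equation in divergence form on bounded time intervals. By \cite[Chapter V]{LSU}, it has a smooth solution that decays rapidly at infinity, with $0\le f_n\le e^{ds}\|\fin\|_\infty$. Such solutions conserve mass and contract in $L^1$.

For fixed $(y,w)$, equation \eqref{eq:visc} is invariant under
\[
(x,v)\mapsto\big(x+y+\eps(1-e^{-s})w,\ v+e^{-s}w\big).
\]
Hence $\|\na_{x,v}f_n(s)\|_1\le C(S,\fin)$ for $s\le S$, uniformly in $n$ and $\eps$. The equation bounds $\pa_sf_n$ locally in $W^{-2,\infty}$. A subsequence therefore converges in $C([0,S];L^1_{\rm loc})$ to some $f$.

By the chain rule, $f_n$ satisfies \eqref{eq:ent} with $\phi_n(\xi)$ in place of $\xi^m$, up to the term $\frac1n\Delta_xB_n(f_n)$, where $B_n'=\beta\circ\phi_n$. The choice $\beta(\sigma)=\sigma$ bounds $\na_v\phi_n(f_n)$ in $L^2_{\rm loc}$, so this sequence converges weakly to $\na_vf^m$. By lower semicontinuity, $f$ is an entropy solution. It lies in $L^\infty(0,S;L^1)$ by Fatou's lemma. Its mass is therefore constant, and so $f\in C([0,S];L^1)$.

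Data in $L^1\cap L^\infty$ are reached by approximation, using \eqref{eq:comp} and the same passage to the limit in \eqref{eq:ent}. The semigroup extends to $L^1_+$ by density.

\step2{Proof of (i)}
By contraction we may take $\fin\in C_c^\infty$. The bounds of Step 1 are uniform in $\eps$, so $\Sg^\eps_s\fin$ is relatively compact in $C([0,S];L^1_{\rm loc})$. Every limit as $\eps\to0$ is an integrable entropy solution with $\eps=0$, hence equals $\Sg^0_s\fin$. Conservation of mass upgrades the convergence to $C([0,S];L^1)$.

\step3{Proof of (ii)}
The solutions on $\T^d\times\R^d$ that do not depend on $x$ define a semigroup $H_s$ on $L^1_+(\R^d)$. By Fubini's theorem and uniqueness, $\Sg^0_s\fin(x,\cdot)=H_s(\fin(x,\cdot))$, first for $\fin\in C_c^\infty$ and then in general. Write $H_sh(v)=e^{ds}u(\tau(s),e^sv)$, with $\tau'=e^{(2+d(m-1))s}$ and $\tau(0)=0$. For bounded $h$, the function $u$ is a bounded integrable solution of $\pa_\tau u=\Delta u^m$, and such solutions are unique \cite{BrC}. The equilibria $G[\rho]$ correspond to Barenblatt solutions. Fact (A2) of Appendix \ref{app} thus gives $H_sh\to G[\int h]$ in $L^1(\R^d)$. We conclude by dominated convergence in $x$.
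\end{proof}

\begin{remark}\label{rem:BDM}\rm
The solutions of \cite{BDM} are limits of smooth solutions of equations of the form \eqref{eq:visc}, without the term $\frac1n\Delta_xf_n$. The compactness argument and the passage to the limit in Step 1 do not use this term, so these solutions are entropy solutions. We do not rely on the uniqueness of weak solutions stated in \cite[Proposition 2.3]{BDM}, whose proof appears to omit the commutator $[\na_v,v\cdot\na_x]=\na_x$.
\end{remark}

\section{Convergence: contraction method}\label{sec:conv}

\subsection{An expansion of the pressure}
As in \cite{CL}, we compare $f_\eps$ with explicit approximate solutions. We expand the argument of $\Gamma$ rather than $f_\eps$ itself, because the equation for this argument acts simply on polynomials in $v$. That structure was used in \cite{BCD} to find the fundamental solution.

\begin{lemma}\label{lem:res}
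Let $\Pi(t,x,w)$ be smooth and let $P=\Pi(t,x,\eps v)-|v|^2/2$ be bounded from above. Assume that $\sup P<0$ if $m<1$, and that $\na_{x,v}P\neq0$ on $\{P=0\}$ if $m>1$. Then $F=\Gamma(P)$ is, in the time $s=t/\eps^2$, an entropy solution with source
\[
r=\Gamma'(P)\,\big(N_0+\eps^2N_1\big)(t,x,\eps v),
\]
where
\begin{align*}
N_0&=w\cdot\na_x\Pi+\mathcal A\Pi,\qquad\mathcal A:=w\cdot\na_w+\tfrac{m-1}2|w|^2\Delta_w,\\
N_1&=\pa_t\Pi-|\na_w\Pi|^2-(m-1)\,\Pi\,\Delta_w\Pi .
\end{align*}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:res}}]
The assumptions give $\Gamma'(P)\in L^1_{\rm loc}$. Hence $F$ and $\na_vF^m=F\na_vP$ belong to $W^{1,1}_{\rm loc}$, and \eqref{eq:ent} holds with equality by the chain rule. Set $\pi=\Pi(t,x,\eps v)$. Since $\Gamma(\sigma)=(m-1)\sigma\Gamma'(\sigma)$,
\[
\Delta_vF^m+\na_v\cdot(vF)=\na_v\cdot(F\na_v\pi)=\Gamma'(P)\Big[(\na_v\pi-v)\cdot\na_v\pi+(m-1)\big(\pi-\tfrac{|v|^2}2\big)\Delta_v\pi\Big].
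\]
Subtracting this from $\Gamma'(P)(\eps^2\pa_t\pi+\eps v\cdot\na_x\pi)$ gives $r$.
\end{proof}

In particular each $G[a]$ is a stationary entropy solution. In the time $t$, the last term of \eqref{eq:comp} becomes $\eps^{-2}\int_0^t\|(r_f-r_g)_+\|_1\dd t'$.

If $\rho$ is a smooth positive solution of \eqref{eq:lim}, then $p=p(\rho)$ solves
\begin{equation}\label{eq:press}
\pa_tp=(k-1)\,p\,\Delta p+|\na p|^2 .
\end{equation}
For any solution $p$ of \eqref{eq:press}, define
\begin{equation}\label{eq:corr}
\Pi_1=-w\cdot\na p,\qquad\Pi_2=\tfrac12\,w\cdot(\na^2p)\,w-\tfrac{k-1}4\,|w|^2\Delta p .
\end{equation}
The relation between $k$ and $m$ in \eqref{eq:G} gives $(m-1)\Delta_w\Pi_2=(k-1)\Delta p$. It follows that
\[
\mathcal A\Pi_1=-w\cdot\na p,\qquad\mathcal A\Pi_2=w\cdot(\na^2p)\,w=-w\cdot\na_x\Pi_1 .
\]
For $\Pi=p+\Pi_1+\Pi_2$, we obtain from these identities and \eqref{eq:press}
\begin{equation}\label{eq:cancel}
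N_0=w\cdot\na_x\Pi_2,\qquad N_1(t,x,0)=0 .
\end{equation}
When $m<1$ this polynomial cannot be used for large velocities, and we truncate it at $|v|\sim1/\eps$.

\begin{proposition}\label{prop:approx}
Let $\rho$ be a classical solution of \eqref{eq:lim} as in Fact (A1), on $[0,T]$, or on $[0,\infty)$ if $\Omega=\T^d$. Set $p=p(\rho)$ and $\Lambda=\sum_{j=1}^5|\na_x^jp|$. For $\eps$ small enough there is an entropy solution $F_\eps$, with source $r_\eps$, such that
\begin{equation}\label{eq:approx}
\int_{\R^d}\big|F_\eps-G[\rho]\big|\dd v\le C\eps\,\Lambda(t,x),\qquad\frac1{\eps^2}\int_{\R^d}|r_\eps|\dd v\le C\eps^\gamma\Lambda(t,x),
\end{equation}
where $C$ does not depend on $\eps$, $t$ or $x$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop:approx}}]
If $\alpha\neq1$, set $\Pi_3=0$ and $n=3$. If $\alpha=1$, set $n=4$ and let $\Pi_3$ be the homogeneous cubic polynomial in $w$ that solves $\mathcal A\Pi_3=-w\cdot\na_x\Pi_2$. It exists because $\mathcal A$ acts as multiplication by $3$ on harmonic cubics, and by $3+(m-1)(d+2)=\frac{d-1}{d+1}$ on the cubics $|w|^2w_i$. The last number is positive, since $\alpha=1$ forces $d\ge2$.

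The function $\Lambda$ is bounded, and $p$ takes its values in a compact subset of $I=p((0,\infty))$. Fix $r_0>0$ so small that
\[
\Pi=p+\chi_{r_0}(w)\,(\Pi_1+\Pi_2+\Pi_3)
\]
takes its values in a compact interval $I_0\subset I$. Let $F_\eps$ be the function associated with $\Pi$ in Lemma \ref{lem:res}. For $|w|\le r_0$ we have $N_0=w\cdot\na_x\Pi_{n-1}$. Moreover $N_1(t,x,0)=0$, and $|\na_wN_1|\le C\Lambda$ by \eqref{eq:press}. Therefore
\begin{equation}\label{eq:Nbounds}
|\Pi-p|+|N_1|\le C\Lambda|w|,\qquad|N_0|\le C\Lambda\min\{|w|^n,|w|\}.
\end{equation}
For $\theta\in[0,1]$ set $P_\theta=p+\theta\,(\Pi(t,x,\eps v)-p)-|v|^2/2$, so that
\[
F_\eps-G[\rho]=(\Pi-p)\int_0^1\Gamma'(P_\theta)\dd\theta .
\]

\emph{The case $m<1$.} Here $\Gamma'(P_\theta)\le C\langle v\rangle^{-d-\alpha-2}$. This weight has a finite first moment, which controls the contributions of $\Pi-p$ and $N_1$. The contribution of $N_0$ to $\eps^{-2}\int|r_\eps|\dd v$ is at most $C\Lambda$ times
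\[
\eps^{n-2}\int_{|v|\le1/\eps}\langle v\rangle^{n-d-\alpha-2}\dd v+\frac1\eps\int_{|v|\ge1/\eps}|v|^{-d-\alpha-1}\dd v\le C\big(\eps^{n-2}+\eps^\alpha\big)\le C\eps^\gamma,
\]
where we used $n-2\neq\alpha$.

\emph{The case $m>1$.} Now $\Gamma'(P_\theta)$ is supported in a fixed ball, so by \eqref{eq:Nbounds} it suffices to bound $\int\Gamma'(P_\theta)\dd v$. Let $r_1^2=\min I_0>0$. For $|v|\le r_1$ we have $P_\theta\ge r_1^2/2$, so $\Gamma'(P_\theta)$ is bounded. For $|v|\ge r_1$ and $\eps$ small, the radial derivative of $P_\theta$ is at most $-r_1/2$. The integral of $\Gamma'(P_\theta)$ along each ray in this region is then at most $2\Gamma(\max I_0)/r_1$. This also verifies the last hypothesis of Lemma \ref{lem:res}.
\end{proof}

\begin{proof}[{\bf Proof of the upper bound in Theorem \ref{thm:rate}}]
On the torus $\Lambda$ decays exponentially in time, by (A1). Apply Lemma \ref{lem:comp} to $(f_\eps,F_\eps)$ and to $(F_\eps,f_\eps)$. With \eqref{eq:approx}, we get for all $t\ge0$
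\[
\|f_\eps(t)-G[\rho(t)]\|_1\le C\eps\big(\|\Lambda(0)\|_1+\|\Lambda(t)\|_1\big)+C\eps^\gamma\int_0^\infty\|\Lambda\|_1\dd t'\le C\eps^\gamma.\qedhere
\]
\end{proof}

\subsection{Well-prepared data}

\begin{proposition}\label{prop:prepared}
If $\rin\in L^1_+(\Omega)$ and $\fin=G[\rin]$, then $\sup_{t\ge0}\|f_\eps(t)-G[\rho(t)]\|_1\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop:prepared}}]
Both flows are $L^1$ contractions. By \eqref{eq:iso}, it is enough to treat a dense set of densities. On $\T^d$, the upper bound just proved does this. From now on $\Omega=\R^d$, $0\le\rin\in C_c^\infty$ and $M=\int\rin>0$.

\step1{A barrier that prevents the escape of mass}
Let $p_0=p(\|\rin\|_\infty+1)$. Choose $c_0\in(0,\frac14]$ such that $p(\rin(x))\le p_0-c_0|x|^2/2$ wherever $\rin(x)>0$. Set
\[
c(t)=\frac{c_0}{1+4c_0t},\qquad\Pi=p_0-\frac{c(t)}2|x|^2+c(t)\,x\cdot w,
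\]
and let $\bar F_\eps$ be the associated function in Lemma \ref{lem:res}. Since $c'=-4c^2$, we find $N_0=c|w|^2$ and $N_1=c^2|x|^2-4c^2x\cdot w$. As $\eps\sqrt c\le\frac12$,
\[
(N_0+\eps^2N_1)(t,x,\eps v)=\eps^2c\,\big(|v|^2-4\eps c\,x\cdot v+c|x|^2\big)\ge0,
\]
and for $t\le T$,
\[
\bar F_\eps\le E:=\Gamma\Big(p_0-\tfrac14\big(c(T)|x|^2+|v|^2\big)\Big).
\]
The function $E$ is integrable on $\R^{2d}$ because $m>\frac{d-1}d$. By dominated convergence, $\|(\fin-\bar F_\eps(0))_+\|_1\to0$. Lemma \ref{lem:comp} then gives
\begin{equation}\label{eq:tight}
\lim_{\eps\to0}\ \sup_{t\le T}\|(f_\eps(t)-E)_+\|_1=0 .
\end{equation}

\step2{Convergence on bounded time intervals}
Let $\rho^\delta$ be the classical solution with datum $\rin+\delta$. As $\delta\downarrow0$ it decreases to $\rho$, and $\int\rho(t)\le M$. Apply Proposition \ref{prop:approx} to $\rho^\delta$, for which $\Lambda\in L^\infty(0,T;L^1)$. Since $\fin\le G[\rho^\delta(0)]$, Lemma \ref{lem:comp} gives
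\[
\sup_{t\le T}\|(f_\eps-G[\rho^\delta])_+\|_1\le C_\delta\,\eps^\gamma .
\]
Together with \eqref{eq:tight}, this shows that $K_\delta=\min\{E,G[\rho^\delta]\}$ satisfies
\begin{equation}\label{eq:Kdelta}
\lim_{\eps\to0}\ \sup_{t\le T}\|(f_\eps-K_\delta)_+\|_1=0 .
\end{equation}
The function $f_\eps$ has mass $M$, so the continuous function $M_\delta(t)=\iint K_\delta(t)$ is at least $M$. As $\delta\downarrow0$,
\[
M_\delta(t)\ \downarrow\ \iint\min\{E,G[\rho(t)]\}\le\int\rho(t)\le M .
\]
Both inequalities must be equalities. Hence $\int\rho(t)=M$ and $G[\rho]\le K_\delta$. By Dini's theorem, $M_\delta\to M$ uniformly on $[0,T]$. Since $f_\eps$ and $G[\rho]$ have the same mass,
\[
\|f_\eps-G[\rho]\|_1=2\|(f_\eps-G[\rho])_+\|_1\le2\|(f_\eps-K_\delta)_+\|_1+2(M_\delta-M).
\]
Letting $\eps\to0$ and then $\delta\to0$ proves the convergence, uniformly on $[0,T]$.

\step3{Large times}
Let $\lambda=(2+d(k-1))^{-1}>0$, and let $\mathcal B$ be the Barenblatt solution of \eqref{eq:lim} with mass $M$. Then $G[\mathcal B]=\Gamma(p_{\mathcal B}-|v|^2/2)$, where
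\[
p_{\mathcal B}=a(t)-\frac{\lambda|x|^2}{2t},\qquad a(t)=a_1t^{-d(k-1)\lambda},
\]
and $a_1$ has the sign of $m-1$. The polynomial $p_{\mathcal B}$ solves \eqref{eq:press} on all of $\R^d$. We apply Lemma \ref{lem:res} for $t\ge1$ with $\Pi=p_{\mathcal B}+\Pi_1+\Pi_2$, without truncation, and call the result $F_\eps$. Here $\Pi_1=\lambda\,x\cdot w/t$, and $\Pi_2$ is a constant multiple of $|w|^2/t$. By \eqref{eq:cancel},
\[
N_0=0,\qquad N_1=t^{-2}\big(c_1\,x\cdot w+c_2|w|^2\big)
\]
for some constants $c_1$ and $c_2$.

Set $Z=(x/\sqrt{|a|t},\,v/\sqrt{|a|})$ and $\kappa=\eps/\sqrt t$. Then $P=|a|(\pm1-Q_\kappa(Z))$, where $\pm$ is the sign of $m-1$. The quadratic forms $Q_\kappa$ satisfy $|Q_\kappa-Q_0|\le C\kappa|Z|^2$, and $Q_0$ is positive definite. Also $|N_1|\le C|a|\,t^{-1}\kappa|Z|^2$. For all quadratic forms $Q$ close to $Q_0$,
\[
\int_{\R^{2d}}|Z|^2\,\Gamma'(\pm1-Q(Z))\dd Z\le C,
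\]
again because $m>\frac{d-1}d$. The Jacobian of the change of variables is $|a|^dt^{d/2}$, and $|a|^{\frac1{m-1}+d}t^{d/2}$ is constant. The homogeneity of $\Gamma'$ therefore gives, for $t\ge1$ and $\eps$ small,
\[
\|F_\eps(t)-G[\mathcal B(t)]\|_1\le C\eps\,t^{-1/2},\qquad\eps^{-2}\|r_\eps(t)\|_1\le C\eps\,t^{-3/2}.
\]
Using Lemma \ref{lem:comp} in both directions from a time $T\ge1$, we obtain
\[
\sup_{t\ge T}\|f_\eps(t)-G[\rho(t)]\|_1\le\|f_\eps(T)-G[\rho(T)]\|_1+2\sup_{t\ge T}\|\rho(t)-\mathcal B(t)\|_1+C\eps .
\]
Let $\eps\to0$, using Step 2, and then $T\to\infty$, using Fact (A2).
\end{proof}

\subsection{General data}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Let $g_\eps$ be the solution of \eqref{eq:main} with datum $G[\rin]$, and let $h(s)=\Sg^0_s\fin$. By Proposition \ref{prop:prepared}, $g_\eps\to G[\rho]$ in $L^1$ uniformly in time. In particular $\rho\in C([0,\infty);L^1)$. Given $\delta>0$, Proposition \ref{prop:wp}(ii) provides $s_0$ such that $\|h(s)-G[\rin]\|_1\le\delta$ for $s\ge s_0$.

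For $t\le\eps^2s_0$, the norm in \eqref{eq:conv} is at most
\[
\sup_{s\le s_0}\|\Sg^\eps_s\fin-h(s)\|_1+\sup_{t\le\eps^2s_0}\|\rho(t)-\rin\|_1,
\]
which tends to $0$ by Proposition \ref{prop:wp}(i). For $t\ge\eps^2s_0$, contraction gives
\[
\|f_\eps(t)-g_\eps(t)\|_1\le\big\|\Sg^\eps_{s_0}\fin-\Sg^\eps_{s_0}G[\rin]\big\|_1\ \xrightarrow[\eps\to0]{}\ \|h(s_0)-G[\rin]\|_1\le\delta .
\]
The upper limit of the supremum in \eqref{eq:conv} is thus at most $2\delta$, and \eqref{eq:conv} follows. The last two assertions hold because the initial layer has zero integral in $v$ and tends to $0$ as $t/\eps^2\to\infty$.
\end{proof}

\section{Optimality of the rate: relative entropy method}\label{sec:lower}

We now prove the lower bounds in Theorem \ref{thm:rate}. With $a=\min\rin$ and $b=\max\rin$, Lemma \ref{lem:comp} gives
\begin{equation}\label{eq:trap}
G[a]\le f_\eps\le G[b].
\end{equation}
In this section we write $f=f_\eps$, and time integrals are over $(0,T)$.

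\subsection{The error is at least of order $\eps$}
Test \eqref{eq:main} against $\varphi(t,x)\psi(v)$, where $\varphi\in C_c^\infty((0,T)\times\T^d)$ and $\psi=v_i\chi(v)$. Since $G[\rho]$ is a local equilibrium,
\[
\iiint f\,\psi\,(\eps^2\pa_t\varphi+\eps v\cdot\na_x\varphi)=\iiint\Big[(f-G[\rho])\,v\cdot\na_v\psi-(f^m-G[\rho]^m)\,\Delta_v\psi\Big]\varphi .
\]
By \eqref{eq:trap}, $|f^m-G[\rho]^m|\le C|f-G[\rho]|$ on the support of $\psi$. Setting $\Theta(\rho)=\int v_i^2\chi\,G[\rho]\dd v$, we deduce
\[
\eps\,\Big|\iint\Theta(\rho)\,\pa_{x_i}\varphi\Big|\le C\sup_{t\le T}\|f-G[\rho]\|_1+C\eps^2 .
\]
The function $\Theta$ is strictly increasing, and $\rho(t,\cdot)$ is not constant for small $t$. The integral on the left is therefore non-zero for some $i$ and $\varphi$. This proves the lower bound in \eqref{eq:rate} when $\alpha\ge1$.

\subsection{The error on the density is at least of order $\eps^\alpha$}
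Let $m<1$, $p=p(\rho)$ and $\theta=\sup_{t\le T}\|\rho_\eps-\rho\|_1$. Define
\[
\pi=\frac m{m-1}f^{m-1}+\frac{|v|^2}2,\qquad J=\na_vf^m+vf=f\,\na_v\pi .
\]
By \eqref{eq:trap}, $p(a)\le\pi\le p(b)$. We estimate from both sides the quantity
\[
\mathcal D=\iiint f\,\big|\eps^{-1}\na_v\pi+\na_xp\big|^2,
\]
which is the relative dissipation of \cite[Proposition 1.8]{BDM}, where it is used to prove upper bounds. It cannot be too small, because the bounded function $\pi$ cannot follow $-\eps v\cdot\na_xp$ for $|v|\gg1/\eps$.

\step1{A renormalised entropy inequality}
The usual entropy is not defined when $\alpha\le2$, so we use
\[
\eta(f,v)=\int_{G[a](v)}^f\Big(\frac m{m-1}\xi^{m-1}+\frac{|v|^2}2\Big)\dd\xi .
\]
This function is convex in $f$, and it is Lipschitz in $f$ on the range \eqref{eq:trap}, uniformly in $v$. As $f$ is locally bounded away from $0$, we may take $\beta(f^m)=\frac m{m-1}f^{m-1}$ in \eqref{eq:ent}. Adding $|v|^2/2$ times the equation yields
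\[
(\eps^2\pa_t+\eps v\cdot\na_x)\,\eta(f,v)\le\na_v\cdot(\pi f\na_v\pi)-f|\na_v\pi|^2 .
\]
Integrate against $\chi_R^2(v)$. For any $\delta>0$, the flux term is at most
\[
\delta\iiint\chi_R^2f|\na_v\pi|^2+C\delta^{-1}R^{-2}.
\]
Letting $R\to\infty$ and then $\delta\to0$, we get
\begin{equation}\label{eq:renent}
\frac1{\eps^2}\iiint f|\na_v\pi|^2\le\iint\eta(\fin,v)-\iint\eta(f(T),v).
\end{equation}
In particular $J\in L^1$.

Next, $0\le f^m-G[a]^m\le C\,G[b]$ and $G[a]$ is radial, so that
\[
\int(J-vf)\,\chi_R\dd v=-\int(f^m-G[a]^m)\,\na\chi_R\dd v=O(R^{-1}).
\]
Integrating \eqref{eq:main} against $\chi_R(v)$ and letting $R\to\infty$ therefore gives
\begin{equation}\label{eq:cont}
\pa_t\rho_\eps+\na_x\cdot j=0,\qquad j=\frac1\eps\int J\dd v .
\end{equation}

\step2{Upper bound on $\mathcal D$}
Set $\mathcal I=\iint\rho|\na p|^2\dd x\dd t>0$ and $W(\rho)=\int\eta(G[\rho],v)\dd v$. Then $W'(\rho)=p(\rho)$, so $\int W(\rin)-\int W(\rho(T))=\mathcal I$. By convexity,
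\[
\int\eta(f,v)\dd v\ge W(\rho)+p\,(\rho_\eps-\rho).
\]
The right-hand side of \eqref{eq:renent} is thus at most $\mathcal I+C\theta$. By \eqref{eq:cont},
\[
\iint j\cdot\na p=\Big[\int\rho_\eps\,p\Big]_0^T-\iint\rho_\eps\,\pa_tp=\iint p\,\pa_t\rho+O(\theta)=-\mathcal I+O(\theta).
\]
Finally $\iint\rho_\eps|\na p|^2=\mathcal I+O(\theta)$. When we expand the square in $\mathcal D$, the multiples of $\mathcal I$ cancel, and we obtain $\mathcal D\le C\theta$.

\step3{Lower bound on $\mathcal D$}
Let $\zeta$ be a smooth probability density supported in $\{1<|v|<2\}$, and let $\zeta_R=R^{-d}\zeta(\cdot/R)$ with $R\ge1$. Since $\pi$ is bounded, an integration by parts gives
\[
\Big|\na p-\int\zeta_R\,\big(\eps^{-1}\na_v\pi+\na p\big)\dd v\Big|\le\frac C{\eps R}.
\]
By \eqref{eq:trap}, $\int\zeta_R^2/f\dd v\le CR^\alpha$. The Cauchy--Schwarz inequality then yields
\[
\|\na p\|_{L^2((0,T)\times\T^d)}\le\frac C{\eps R}+CR^{\alpha/2}\,\mathcal D^{1/2}.
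\]
Take $R=A/\eps$, with $A$ so large that the first term is at most half of the left-hand side. Then $\mathcal D\ge c\,\eps^\alpha$, and Step 2 gives $\theta\ge c\,\eps^\alpha$. Since $\|f-G[\rho]\|_1\ge\|\rho_\eps-\rho\|_1$, the proof of Theorem \ref{thm:rate} is complete.\qed

\section{Convergence: duality method}\label{sec:rough}

We compare $\rho_\eps$ and $\rho$ in $\dot H^{-1}$. This is the stream function technique for relaxation limits (see for instance \cite{CPS}), and a similar multiplier is used in \cite{CKS} to study large times. Under the assumptions of Theorem \ref{thm:rough} we have $k>0$, the function $\langle v\rangle^2G[b]+G[b]^m$ is integrable, and $\nu(\rho)=\int G[\rho]^m\dd v=\frac1d\int|v|^2G[\rho]\dd v$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:rough}}]
Norms are taken on $(0,T)\times\Omega$ unless a time is indicated. Set $J=\na_vf_\eps^m+vf_\eps$ and
\[
D=\int\frac{|J|^2}{f_\eps}\dd v,\qquad j=\frac1\eps\int vf_\eps\dd v=\frac1\eps\int J\dd v,\qquad\mathbb P=\int v\otimes v\,f_\eps\dd v .
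\]
The bound $f_\eps\le G[b]$ justifies taking moments in \eqref{eq:main}, which gives
\begin{equation}\label{eq:mom}
\pa_t\rho_\eps+\na\cdot j=0,\qquad\eps^2\pa_tj+j+\na\cdot\mathbb P=0 .
\end{equation}
We have $|j|^2\le bD/\eps^2$ and $\eps^2|j|^2\le b\operatorname{tr}\mathbb P$. By \eqref{eq:apriori}, $\mathbb P\in L^\infty(0,T;L^1\cap L^\infty)$ and
\begin{equation}\label{eq:jb}
\|j\|_{L^2}+\eps\sup_t\|j(t)\|_{L^2(\Omega)}\le C .
\end{equation}

\step1{The pressure tensor}
Let $\mathbb E=\mathbb P-\nu(\rho_\eps)\mathbb I$, and let $\mathcal F=H[f_\eps]-H[G[\rho_\eps]]$, with $H$ as in Fact (A3). We follow the computation of \cite[Corollary A.2]{BDM}. An integration by parts gives $\mathbb P=\int v\otimes J\dd v+\mathbb I\int f_\eps^m\dd v$. Taking the trace and using \eqref{eq:G}, we find
\[
\mathcal F=\frac1{k-1}\Big(\int f_\eps^m\dd v-\nu(\rho_\eps)\Big)+\frac12\int v\cdot J\dd v .
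\]
Since $0\le\mathcal F\le D/2$ by (A3), it follows that $|\mathbb E|\le C(\sqrt{D\operatorname{tr}\mathbb P}+D)$. Moreover $\operatorname{tr}\mathbb P\le d\,\nu(\rho_\eps)+C|\mathbb E|$, and $\mathbb E$ is bounded. Therefore
\[
|\mathbb E|\le C\Big(\sqrt{\nu(\rho_\eps)\,D}+\min\{D,1\}\Big).
\]
Let $q'\in(1,2]$ be the exponent conjugate to $q$, and recall that $\|D\|_{L^1}\le K\eps^2$. We claim that
\begin{equation}\label{eq:E}
\|\mathbb E\|_{L^2}+\|\mathbb E\|_{L^{q'}}\le C\eps .
\end{equation}
The $L^2$ bound is immediate. If $q>2$, then $k>1$ and $\sqrt{\nu(\rho_\eps)}$ is bounded in $L^2\cap L^\infty$. H\"older's inequality and the estimate $\|\min\{D,1\}\|_{L^{q'}}\le C\eps^{2/q'}$ then give the claim.

\step2{The $\dot H^{-1}$ estimate}
By (A1) and the energy estimate for \eqref{eq:lim}, we have $0\le\rho\le b$ and
\[
\|\na\nu(\rho)\|_{L^2}^2\le\nu(b)\|\rin\|_1 .
\]
Let $u=\rho_\eps-\rho$, let $\mathcal P$ be the $L^2(\Omega)$ projection onto gradients, and set
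\[
X(t)=-\int_0^t\big(\mathcal Pj+\na\nu(\rho)\big)\dd t' .
\]
Then $X$ is a gradient, $\na\cdot X=u$, $X(0)=0$ and $\|\pa_tX\|_{L^2}\le C$. The Calder\'on--Zygmund inequality gives $\na X\in L^2$ and $\|\na X\|_{L^q}\le C\|u\|_{L^q}$. We may therefore test the second equation of \eqref{eq:mom} against $X$. We have
\[
\int j\cdot X\dd x=-\frac12\frac{\rm d}{{\rm d}t}\int|X|^2\dd x+\int\nu(\rho)\,u\dd x .
\]
On $\R^d$, the integration by parts in the last term is justified with the cutoff $\chi_R$. Indeed $\rho\in L^1\cap L^\infty$ and $k>\frac{(d-2)_+}d$ imply $\|\nu(\rho(t))\|_{L^2(|x|\le2R)}=o(R)$. We obtain, for a.e.\ $t$,
\begin{multline*}
\frac12\int|X(t)|^2\dd x+\int_0^t\!\!\int\big(\nu(\rho_\eps)-\nu(\rho)\big)\,u\\
=\eps^2\int j(t)\cdot X(t)\dd x-\eps^2\int_0^t\!\!\int j\cdot\pa_tX-\int_0^t\!\!\int\mathbb E:\na X .
\end{multline*}
On $[0,b]$ we have $(\nu(\rho_1)-\nu(\rho_2))(\rho_1-\rho_2)\ge c|\rho_1-\rho_2|^q$. By \eqref{eq:jb}, the first term on the right is at most $\frac12\int|X(t)|^2+C\eps^2$, and the second is at most $C\eps^2$. With \eqref{eq:E}, we arrive at
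\[
c\,\|u\|_{L^q}^q\le C\eps^2+C\eps\,\|u\|_{L^q}.
\]
Young's inequality gives $\|u\|_{L^q}^q\le C\eps^{q'}$, which is the result since $q'/q=1/(q-1)$.
\end{proof}

\appendix
\section{Key facts on nonlinear diffusions}\label{app}

\noindent{\bf (A1) Solutions of the limit equation.}
Let $\delta>0$ and $0\le\rin\in C_c^\infty(\Omega)$. Equation \eqref{eq:lim} with datum $\rin+\delta$ is uniformly parabolic, whatever the value of $k$. By the classical theory \cite{LSU,V07}, it has a unique bounded smooth solution $\rho^\delta$, which stays between the infimum and the supremum of its datum. Such solutions are ordered like their data and contract in $L^1$, and $\int(\rho^\delta-\delta)$ is constant. The $x$-derivatives of $\rho^\delta$ of every positive order lie in $L^\infty(0,T;L^1\cap L^\infty)$. On $\T^d$, every smooth positive datum is of this form, and these derivatives decay exponentially in time, by Poincar\'e's inequality, Schauder estimates and interpolation.

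The solution with datum $\rin$ is defined as the decreasing limit $\rho=\lim_{\delta\downarrow0}\rho^\delta$. By Fatou's lemma, $\int\rho(t)\le\int\rin$ and $\rin\mapsto\rho(t)$ is an $L^1$ contraction. We extend this map to $L^1_+(\Omega)$ by density. For $k>0$ it gives the usual solution \cite{V07,HP}. For $\Omega=\R$ and $-1<k\le0$ it gives the maximal solution of \cite{ERV}. The remaining case is covered by the next lemma.

\begin{lemma}\label{lem:vfd}
Let $\Omega=\T^d$, $k\le0$ and $0\not\equiv\rin\in L^1_+(\T^d)$. Then $\rho>0$ a.e., $\nu(\rho)\in L^1_{\rm loc}((0,\infty)\times\T^d)$, and \eqref{eq:lim} holds in the sense of distributions.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:vfd}}]
Let $\rho_n$ be smooth positive solutions that converge to $\rho$ in $C([0,T];L^1)$. We use the homogeneity argument of B\'enilan and Crandall \cite{BeC}. For $\mu\ge1$, the function $\mu^{-1/(1-k)}\rho_n(\mu t,x)$ is a solution that lies below $\rho_n$. Differentiating at $\mu=1$ gives $\pa_t\rho_n\le\rho_n/((1-k)t)$. As $\pa_t\rho_n$ has zero mean, $\|\Delta\nu(\rho_n(t))\|_1\le C/t$.

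Hence, for some $\ell>1$ and every $\tau>0$, the difference between $\nu(\rho_n(t))$ and its mean is bounded in $L^\ell(\T^d)$, uniformly for $t\in[\tau,T]$. The functions $\rho_n(t)$ lie in a compact subset of $L^1$ and their masses are bounded below. There is thus $c>0$ such that $c\le\rho_n(t)\le1/c$ on a set of measure at least $c$, and this bounds the means. So $\nu(\rho_n)$ is bounded in $L^\ell((\tau,T)\times\T^d)$. Passing to an a.e.\ convergent subsequence, we conclude that $\rho>0$ a.e.\ and that $\nu(\rho_n)\to\nu(\rho)$ in $L^1((\tau,T)\times\T^d)$.
\end{proof}

\noindent{\bf (A2) Large times.}
Let $\ell>\frac{(d-2)_+}d$ with $\ell\neq1$. The solution of $\pa_tu=\Delta u^\ell$ in $\R^d$ with a non-negative integrable datum satisfies $\|u(t)-\mathcal B(t)\|_1\to0$ as $t\to\infty$, where $\mathcal B$ is the Barenblatt solution with the same mass \cite{FK,V03}. The same holds for the maximal solution of \eqref{eq:lim} when $d=1$ and $-1<k\le0$ \cite{ERV}. This last case is used only to pass from bounded time intervals to $[0,\infty)$ when $\Omega=\R$ and $m\le\frac13$.

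\medskip\noindent{\bf (A3) The entropy--entropy production inequality.}
Let $m\ge\frac{d-1}d$, $m>\frac12$ and $m\neq1$, and set $H[f]=\int\big(\frac{f^m}{m-1}+\frac{|v|^2}2f\big)\dd v$. If $f\ge0$ has mass $\rho$ and $\langle v\rangle^2f+f^m\in L^1(\R^d)$, then
\[
0\le H[f]-H[G[\rho]]\le\frac12\int_{\R^d}\frac{|\na_vf^m+vf|^2}f\dd v .
\]
See \cite[Corollary 13]{DD} and \cite{Otto}; the inequality is also recalled in \cite[Proposition A.1]{BDM}.

\end{document}
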